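\documentclass[reqno,11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\balpha}{\bm{\alpha}}
\newcommand{\bell}{\bm{\ell}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\er}{\mathrm{e}}
\newcommand{\ir}{\mathrm{i}}
\newcommand{\dr}{\mathrm{d}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\tilde}{\widetilde}

\begin{document}
\title{A short solution of the inverse Steklov problem\\ for curvilinear polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
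\maketitle

\begin{abstract}
Krymski, Levitin, Parnovski, Polterovich and Sher showed that the Steklov eigenvalue asymptotics of a generic curvilinear polygon determine its side lengths and, up to an explicit ambiguity, its angles. We give a short proof of their theorem, including its constructive form and the case of exceptional angles. The analytic part reduces to one formula, which expresses the characteristic polynomial $F$ through eigenvalues known only up to $o(1)$. The formula comes from the product expansion of $F(x)/F(x+\ir y)$, whose factors have modulus at most one. It replaces both the Kurasov--Suhr theorem on almost periodic functions and the estimates of canonical products used in the original proof.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{The Steklov problem and its inverse}
The Steklov eigenvalues of a bounded Lipschitz domain $\Omega\subset\mathbb{R}^2$ are the numbers $\lambda$ for which the problem
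\[
\Delta u=0\quad\text{in }\Omega,\qquad\qquad \frac{\partial u}{\partial n}=\lambda u\quad\text{on }\partial\Omega
\]
has a non-zero solution. Repeated according to multiplicity, they form a sequence $0=\lambda_1(\Omega)<\lambda_2(\Omega)\le\dots$ tending to infinity. The inverse problem asks what this sequence says about $\Omega$; see \cite{CGGS} for a survey. We shall only use its behaviour at infinity.

\begin{definition}
Domains $\Omega$ and $\tilde\Omega$ are \emph{quasi-isospectral} if $\lambda_m(\Omega)-\lambda_m(\tilde\Omega)\to0$ as $m\to\infty$.
\end{definition}

Among smooth simply connected domains, this relation detects the perimeter and nothing else. Corners make the asymptotics much more informative. Levitin, Parnovski, Polterovich and Sher \cite{LPPS} computed them for curvilinear polygons, and the same authors, together with Krymski, solved the corresponding inverse problem for generic polygons \cite{KLPPS}. That solution underlies the work of Dryden, Gordon, Moreno, Rowlett and Villegas-Blas on convex polygons \cite{DGMRV1,DGMRV2}. Our purpose is to give it a simpler proof.

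\subsection{The characteristic polynomial of a polygon}
Let $\cP=\cP(\balpha,\bell)$ be a simply connected curvilinear polygon with $n\ge1$ smooth sides, of lengths $\bell=(\ell_1,\dots,\ell_n)$, and with angles $\balpha=(\alpha_1,\dots,\alpha_n)\in(0,\pi)^n$. Indices are read modulo $n$, and the vertex $j$, with angle $\alpha_j$, joins the sides $j$ and $j+1$. Put
\[
L:=\sum_{j=1}^n\ell_j,\qquad c_j:=\cos\frac{\pi^2}{2\alpha_j},\qquad \bc:=(c_1,\dots,c_n),\qquad s:=\prod_{j=1}^n\sin\frac{\pi^2}{2\alpha_j}.
\]
For a set of sides $J\subseteq\{1,\dots,n\}$, let $\partial J$ be the set of vertices joining a side in $J$ to a side outside $J$, and let
\[
\ell_J:=\sum_{j\in J}\ell_j,\qquad p_J:=\prod_{v\in\partial J}c_v .
\]
The \emph{characteristic polynomial} of $\cP$ is
\begin{equation}\label{eq:F}
F(z)=F_{\balpha,\bell}(z):=\frac12\sum_{J\subseteq\{1,\dots,n\}}p_J\,\er^{\ir(2\ell_J-L)z}-s .
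\end{equation}
Pairing each $J$ with its complement shows that $F$ is even, and gives the sum of cosines by which $F$ is defined in \cite{LPPS,KLPPS}. After collecting equal exponents we write
\[
F(z)=\sum_{t\in\mathbb{R}}a(t)\,\er^{\ir tz},
\]
where $a(t)=0$ for all but finitely many $t$.

The \emph{quasi-eigenvalues} of $\cP$ are the non-negative zeros $\sigma_1\le\sigma_2\le\dots$ of $F$. Positive zeros are repeated according to their multiplicity, and a zero at the origin according to half of it. As in \cite{KLPPS}, the starting point is the solution of the direct problem.

\begin{theorem}[{\cite[Theorems 1.4, 2.16 and 2.17]{LPPS}}]\label{thm:direct}
For every curvilinear polygon $\cP$ with angles in $(0,\pi)$, we have $\lambda_m(\cP)-\sigma_m\to0$ as $m\to\infty$.
\end{theorem}

In \cite{LPPS} the difference is shown to be $O(m^{-\epsilon})$ for some $\epsilon>0$, and sharper asymptotics were recently obtained in \cite{GMW}. We need no rate of convergence.

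\subsection{Main results}
We follow the terminology of \cite{KLPPS}. An angle $\alpha_j$ is \emph{special} if $c_j=0$, that is, if $\pi/\alpha_j$ is an odd integer. It is \emph{exceptional} if $c_j=\pm1$, that is, if $\pi/\alpha_j$ is an even integer.

If there are $K\ge1$ exceptional angles, their vertices cut the boundary into $K$ \emph{exceptional components}. For an oriented component $\cY$, the vector $\bell(\cY)$ lists the lengths of its sides in order, and $\bc(\cY)$ lists the cosines $c_j$ at its inner vertices. The component is \emph{even} if the cosines at its two ends are equal, and \emph{odd} otherwise.

\begin{definition}
A polygon is \emph{admissible} if it has no special angles and no non-trivial combination of $\ell_1,\dots,\ell_n$ with coefficients in $\{-1,0,1\}$ vanishes.
\end{definition}

\begin{definition}
Two polygons are \emph{loosely equivalent} if $\tilde\bell=\bell$ and $\tilde\bc=\pm\bc$ for a suitable choice of orientations and initial sides. Two exceptional components are \emph{loosely equivalent} if they are both even or both odd and, for suitable orientations, $\bell(\tilde\cY)=\bell(\cY)$ and $\bc(\tilde\cY)=\pm\bc(\cY)$.
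\end{definition}

The main theorem is the following.

\begin{theorem}[{\cite[Theorems 1.9 and 1.11]{KLPPS}}]\label{thm:main}
Let $\cP$ and $\tilde\cP$ be admissible and quasi-isospectral.
\begin{enumerate}
\item[\rm(a)] If $\cP$ has no exceptional angles, then $\cP$ and $\tilde\cP$ are loosely equivalent.
\item[\rm(b)] If $\cP$ has $K\ge1$ exceptional components, then so does $\tilde\cP$, and the components of the two polygons can be matched in loosely equivalent pairs.
\end{enumerate}
\end{theorem}

It is an immediate consequence of Theorems \ref{thm:unique} and \ref{thm:geometry} below. The first of these does not require admissibility.

\begin{theorem}[{\cite[Theorem 1.13]{KLPPS}}]\label{thm:unique}
Quasi-isospectrality of two curvilinear polygons is equivalent to the equality of their characteristic polynomials.
\end{theorem}

We deduce Theorem \ref{thm:unique} from an explicit inversion formula. For a real sequence $\Lambda=(\lambda_m)$ with $\sum_m(1+\lambda_m^2)^{-1}<\infty$, set
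\begin{equation}\label{eq:B}
B_\Lambda(x,y):=\prod_{m=1}^\infty\frac{x^2-\lambda_m^2}{(x+\ir y)^2-\lambda_m^2},\qquad x\in\mathbb{R},\quad y>0.
\end{equation}
The $m$-th factor is $1+O(\lambda_m^{-2})$ as $m\to\infty$, locally uniformly in $x$, so the product converges and is continuous in $x$.

\begin{theorem}\label{thm:formula}
Let $(\sigma_m)$ be the quasi-eigenvalues of a curvilinear polygon, and let $\Lambda=(\lambda_m)$ be any real sequence with $\lambda_m-\sigma_m\to0$. Then the perimeter and the coefficients of the characteristic polynomial are given by
\begin{align}
L&=\lim_{y\to+\infty}\ \sum_{m=1}^\infty\frac{2y}{\lambda_m^2+y^2},\label{eq:L}\\
a(t)&=\lim_{y\to+\infty}\ \lim_{T\to+\infty}\ \frac{\er^{Ly}}{2T}\int_0^T B_\Lambda(x,y)\,\er^{-\ir(L+t)x}\,\dr x,\qquad t\in\mathbb{R}.\label{eq:a}
\end{align}
The inner limit exists for all sufficiently large $y$.
\end{theorem}

Taking $\Lambda$ to be the Steklov spectrum, we reconstruct $F$ from the eigenvalues, which is \cite[Theorem 1.16]{KLPPS}. It remains to read the geometry from $F$.

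\begin{theorem}[{\cite[Theorem 1.17]{KLPPS}}]\label{thm:geometry}
A finite procedure, applied to the characteristic polynomial of an admissible polygon, yields the number $n$ of vertices, the number $K$ of exceptional angles, and the following data.
\begin{enumerate}
\item[\rm(a)] If $K=0$: the vector $\bell$, up to cyclic shifts and reversal, and the corresponding vector $\bc$, up to a common sign.
\item[\rm(b)] If $K\ge1$: for each exceptional component $\cY$, the vector $\bell(\cY)$, up to reversal, the corresponding vector $\bc(\cY)$, up to a common sign, and whether $\cY$ is even or odd.
\end{enumerate}
\end{theorem}

Let us compare our argument with that of \cite{KLPPS}, which is the only earlier proof we know. There the passage from the spectrum to $F$ is made twice. Uniqueness is derived from a theorem of Kurasov and Suhr \cite[Theorem 6]{KS} on almost periodic functions with asymptotically close zeros. The reconstruction \cite[\S2.4]{KLPPS} compares $F$ with the canonical product over the eigenvalues. This requires the rate $O(m^{-\epsilon})$, bounds on the counting function, and separate estimates for the factors near to and far from the point of evaluation. (For perturbations of the zeros of canonical products in general, see Levin and Ostrovskii \cite{LO}.)

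We work with the quotient $F(x)/F(x+\ir y)$ instead. Its factors lie in the closed unit disc, so the effect of moving the zeros is bounded by the sum of the effects on the individual factors. For large $y$ its denominator is essentially a single known exponential, so nothing is lost by dividing. These two observations give uniqueness and reconstruction together. Apart from Theorem \ref{thm:direct}, we use only the classical theorems of Hadamard and Hurwitz.

\begin{remark}
The use of Hadamard's factorisation and of mean values in this problem comes from \cite{KLPPS}. So do the two ideas of Section \ref{sec:geometry}: finding the lengths in increasing order, and detecting adjacent sides by the ratio \eqref{eq:ratio}. That section is a shorter arrangement of their argument, in which one recursion gives the cosines, their signs and the parities of the components. The new ingredient of this paper is Theorem \ref{thm:formula} and its proof.
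\end{remark}

\section{Proofs of Theorems \ref{thm:unique} and \ref{thm:formula}}

\subsection{Zeros of the characteristic polynomial}
Separating the term $J=\varnothing$ in \eqref{eq:F}, we obtain
\begin{equation}\label{eq:E}
F(z)=\tfrac12\,\er^{-\ir Lz}\bigl(1+E(z)\bigr),\qquad E(z):=\sum_{J\ne\varnothing}p_J\,\er^{2\ir\ell_Jz}-2s\,\er^{\ir Lz}.
\end{equation}
All frequencies of $E$ are positive. Hence $E(x+\ir y)$ and $E'(x+\ir y)$ tend to zero as $y\to+\infty$, uniformly in $x\in\mathbb{R}$. In particular, $F\not\equiv0$.

The next fact is known, and is also used in \cite{KLPPS}; it reflects the quantum graph interpretation of $F$ in \cite{LPPS}. For completeness we prove it by a standard transfer matrix argument.

\begin{proposition}\label{prop:real}
All zeros of $F$ are real.
\end{proposition}

\begin{proof}
Since $F$ is even, it suffices to consider $\Im z>0$. Suppose first that $s\ne0$, and put
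\[
M:=C_nD_n\cdots C_1D_1,\qquad
C_j:=\begin{pmatrix}1&c_j\\c_j&1\end{pmatrix},\qquad
D_j:=\begin{pmatrix}\er^{-\ir\ell_jz}&0\\0&\er^{\ir\ell_jz}\end{pmatrix}.
\]
Expanding the trace gives $\operatorname{tr}M=2(F(z)+s)$, where the set $J$ in \eqref{eq:F} records the factors $D_j$ whose second diagonal entry is used. Also $\det M=\prod_j(1-c_j^2)=s^2$. Therefore $\det(M-sI)=-2sF(z)$.

For non-zero $u\in\mathbb{C}^2$, the form $q(u):=|u_1|^2-|u_2|^2$ satisfies $q(C_ju)=(1-c_j^2)q(u)$ and $q(D_ju)>q(u)$. As every $1-c_j^2$ is positive, $q(Mu)>s^2q(u)=q(su)$. Thus $s$ is not an eigenvalue of $M$, and $F(z)\ne0$.

If $s=0$, a perturbation of $\balpha$ exhibits $F$ as a locally uniform limit of polynomials \eqref{eq:F} with $s\ne0$. By Hurwitz's theorem \cite[Chapter VII]{Con}, such a limit either has no zeros in $\Im z>0$ or vanishes identically, and the latter is excluded.
\end{proof}

\subsection{A product with bounded factors}
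Hadamard's theorem \cite[Chapter XI]{Con} says that an entire function $f\not\equiv0$ of order less than one has the form $f(\zeta)=C\zeta^k\prod_m(1-\zeta/\zeta_m)$, where the $\zeta_m$ are its non-zero roots and $\sum_m|\zeta_m|^{-1}<\infty$. Since $F$ is even and $|F(z)|=O(\er^{L|z|})$, we have $F(z)=f(z^2)$ with $f$ entire of order at most $1/2$. By Proposition \ref{prop:real}, the roots of $f$ are exactly the numbers $\sigma_m^2$. Consequently $\sum_m(1+\sigma_m^2)^{-1}<\infty$ and, with $\Sigma:=(\sigma_m)$,
\begin{equation}\label{eq:quotient}
\frac{F(x)}{F(x+\ir y)}=B_\Sigma(x,y),\qquad\qquad
\frac{F'(z)}{F(z)}=\sum_{m=1}^\infty\left(\frac1{z-\sigma_m}+\frac1{z+\sigma_m}\right).
\end{equation}
On the other hand, $F'/F=-\ir L+E'/(1+E)$ by \eqref{eq:E}. Taking imaginary parts at $z=x+\ir y$, and writing
\[
k_m(x,y):=\frac{y}{(x-\sigma_m)^2+y^2}+\frac{y}{(x+\sigma_m)^2+y^2},
\]
we find that
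\begin{equation}\label{eq:poisson}
\sum_{m=1}^\infty k_m(x,y)\to L\qquad\text{as }y\to+\infty,\text{ uniformly in }x\in\mathbb{R}.
\end{equation}

From now on $\Lambda$ is as in Theorem \ref{thm:formula}, and $d:=\sup_m|\lambda_m-\sigma_m|$. Since $d<\infty$, the product $B_\Lambda$ is well defined. The following estimate is the main step.

\begin{proposition}\label{prop:key}
For every sufficiently large $y$, we have $B_\Lambda(x,y)-B_\Sigma(x,y)\to0$ as $x\to+\infty$.
\end{proposition}

\begin{proof}
Using \eqref{eq:poisson}, take $y>2d$ so large that $\sum_mk_m(x,y)\le2L$ for all $x$. The $m$-th factor in \eqref{eq:B} equals $b(x-\lambda_m)\,b(x+\lambda_m)$, where $b(t):=t/(t+\ir y)$. For real $t$ and $t'$ with $|t-t'|\le d$ we have $|t'+\ir y|\ge\frac12|t+\ir y|$, so
\[
|b(t)|\le1,\qquad |b(t)-b(t')|=\frac{y\,|t-t'|}{|t+\ir y|\,|t'+\ir y|}\le2|t-t'|\,\frac{y}{t^2+y^2}.
\]
For numbers $u_j,v_j$ in the closed unit disc, telescoping gives $|\prod u_j-\prod v_j|\le\sum|u_j-v_j|$. Hence
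\[
|B_\Lambda(x,y)-B_\Sigma(x,y)|\le2\sum_{m=1}^\infty|\lambda_m-\sigma_m|\,k_m(x,y).
\]
Each of the first $N$ terms tends to zero as $x\to+\infty$. The others contribute at most $4L\sup_{m>N}|\lambda_m-\sigma_m|$, which tends to zero as $N\to\infty$.
\end{proof}

\subsection{Recovering the coefficients}
\begin{proof}[Proof of Theorem \ref{thm:formula}]
At $x=0$, relation \eqref{eq:poisson} is \eqref{eq:L} with $\sigma_m$ in place of $\lambda_m$. The ratio $|\lambda_m+\ir y|/|\sigma_m+\ir y|$ differs from one by at most $d/y$ for every $m$, so \eqref{eq:L} follows.

By Proposition \ref{prop:key}, \eqref{eq:quotient} and \eqref{eq:E}, for each large $y$,
\begin{equation}\label{eq:approx}
\tfrac12\,\er^{L(y-\ir x)}B_\Lambda(x,y)=\frac{F(x)}{1+E(x+\ir y)}+o(1)\qquad\text{as }x\to+\infty.
\end{equation}
Multiply by $\er^{-\ir tx}$ and take the mean value $\lim_{T\to\infty}\frac1T\int_0^T\cdots\,\dr x$. The error term has mean zero. Expanding $1/(1+E)$ in a geometric series shows that the main term is a uniform limit of finite sums of exponentials, so its mean exists. Finally, $F(x)/(1+E(x+\ir y))$ converges to $F(x)$ uniformly on $\mathbb{R}$ as $y\to+\infty$. The means therefore converge to the mean of $F(x)\er^{-\ir tx}$, which is $a(t)$.
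\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Polygons with the same characteristic polynomial have the same quasi-eigenvalues, and are quasi-isospectral by Theorem \ref{thm:direct}. Conversely, let $\cP$ and $\tilde\cP$ be quasi-isospectral. By Theorem \ref{thm:direct}, the sequence $\lambda_m=\lambda_m(\cP)$ satisfies the hypothesis of Theorem \ref{thm:formula} for both polygons. Formulae \eqref{eq:L} and \eqref{eq:a} then give the same coefficients for their characteristic polynomials.
\end{proof}

\section{Proof of Theorem \ref{thm:geometry}}\label{sec:geometry}

\subsection{Recovering the set of side lengths}
Admissibility implies that every $p_J$ is non-zero and that the $2^n$ sums $\ell_J$ are distinct. None of these sums is $L/2$, since $J$ and its complement would then have equal sums. Thus no two terms of \eqref{eq:F} have the same frequency, and the largest frequency is $L$. So $F$ displays the number $s=-a(0)$, the set $S$ of all sums $\ell_J$, and the coefficient $p_J=2a(2\ell_J-L)$ attached to each of them. In particular, $n=\log_2\#S$.

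Suppose that the $k$ shortest side lengths have been found, where $0\le k<n$. The next one is the least element of $S$ which is not the sum of a subset of those already found (the empty sum being $0$). Indeed, the next length is not such a sum, because the $\ell_J$ are distinct, and every element of $S$ which is not such a sum involves a side of at least that length.

This gives all the lengths. They are distinct, so we may identify each side by its length. We now know $p_J$ for every set $J$ of sides, though not yet how the sides are arranged.

\subsection{Recovering the order of the sides and the cosines}
Write $p_j$ and $p_{jk}$ for $p_{\{j\}}$ and $p_{\{j,k\}}$. If $n\ge2$, then $\partial\{j\}=\{j-1,j\}$, so
\begin{equation}\label{eq:recursion}
c_j=p_j/c_{j-1}.
\end{equation}
This also holds if $n=1$ and the angle is exceptional, since then $p_1=1=c_1^2$. For $j\ne k$, the set $\partial\{j,k\}$ is the symmetric difference of $\partial\{j\}$ and $\partial\{k\}$, so
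\begin{equation}\label{eq:ratio}
\frac{p_jp_k}{p_{jk}}=\prod_{v\in\partial\{j\}\cap\partial\{k\}}c_v^2 .
\end{equation}
This ratio is less than one exactly when the sides $j$ and $k$ share a non-exceptional vertex. Let $G$ be the graph whose nodes are the sides, with two nodes joined when their ratio is less than one. Then $G$ is known. We also know whether $K=0$, since this is equivalent to $s\ne0$.

\medskip
\textbf{Case $s=0$.} The graph $G$ is a disjoint union of $K$ paths, each of which lists the sides of one exceptional component in order. This gives $K$ and the vectors $\bell(\cY)$ up to reversal. Orient a component $\cY$, and renumber its sides as $1,\dots,r$ and its vertices as $0,\dots,r$. Since $c_0=\pm1$, the recursion \eqref{eq:recursion} determines $(c_0,\dots,c_r)$ up to a common sign. The inner entries form $\bc(\cY)$, and $\cY$ is even if and only if $c_0c_r=1$. This proves (b).

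\medskip
\textbf{Case $s\ne0$.} If $n\ge3$, then $G$ is a cycle listing all the sides in order, and for $n\le2$ there is only one cyclic order. Number the sides accordingly. By \eqref{eq:recursion}, it is enough to find $c_1^2$.
\begin{itemize}
\item If $n\ge3$, then $c_1^2=p_1p_2/p_{12}$ by \eqref{eq:ratio}.
\item If $n=1$, then $c_1^2=1-s^2$.
\item If $n=2$, then $c_1c_2=p_1$ and $(1-c_1^2)(1-c_2^2)=s^2$, so $c_1^2$ and $c_2^2$ are the roots of $X^2-(1+p_1^2-s^2)X+p_1^2$. Reversing the orientation exchanges the two vertices without changing $\bell$, so we may take $c_1^2$ to be the larger root.
\end{itemize}
This proves (a), and with it Theorems \ref{thm:geometry} and \ref{thm:main}.\qed

\subsection{An example}
\begin{example}
We apply the procedure to
\begin{multline*}
F(z)=\cos15z+\tfrac14\cos13z-\tfrac16\cos11z-\tfrac1{24}\cos9z\\
-\tfrac14\cos7z-\tfrac14\cos5z+\tfrac16\cos3z+\tfrac16\cos z-\sqrt{3/8}.
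\end{multline*}
Here $L=15$, $s\ne0$ and $S=\{0,1,\dots,15\}$. There are four sides, say $A,B,C,D$, of lengths $1,2,4,8$. Since $p_J$ is the coefficient of $\cos((L-2\ell_J)z)$, we have
\[
(p_A,p_B,p_C,p_D)=\left(\tfrac14,-\tfrac16,-\tfrac14,\tfrac16\right),\qquad
(p_{AB},p_{AC},p_{BC})=\left(-\tfrac1{24},-\tfrac14,\tfrac16\right).
\]
The ratios \eqref{eq:ratio} for the pairs $AB$, $AC$, $BC$ are $1$, $\frac14$, $\frac14$. The cyclic order is therefore $A,C,B,D$, and $c_1^2=\frac14$. By \eqref{eq:recursion},
\[
\bell=(1,4,2,8),\qquad \bc=\pm\left(\tfrac12,-\tfrac12,\tfrac13,\tfrac12\right).
\]
\end{example}

\begin{remark}
Admissibility cannot be omitted from Theorems \ref{thm:main} and \ref{thm:geometry}; counterexamples are given in \cite[\S3.3]{KLPPS}.
\end{remark}

\end{document}
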